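\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{question}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\cms}{cms}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\imb}{imb}
\DeclareMathOperator{\err}{err}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A Vizing-type bound for cyclic matching sequenceability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $\cms(G)$ be the greatest $s$ such that the edges of $G$ can be arranged in a circle with any $s$ successive edges pairwise disjoint. We prove that every $k$-regular graph with $m$ edges has $\cms(G)\geq m/(k+(\log k)^{O(1)})$, and that the same holds for every graph with maximum degree $k$ and $m\geq k^3$. We also show that, for large $k$, the denominator cannot be reduced to $k+1$, even for large class 1 regular graphs. Both parts of a question of Horsley and Mammoliti turn out to have negative answers.
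\end{abstract}

\section{Introduction}

Arrange the edges of a simple graph $G$ in a circle so that any $s$ successive edges form a matching. The greatest $s$ for which this can be done is the \emph{cyclic matching sequenceability} $\cms(G)$. The problem appears for complete graphs in work of Katona~\cite{Kat}, and Alspach~\cite{Als} solved its non-cyclic version for these graphs using Walecki's construction. Brualdi, Kiernan, Meyer and Schroeder~\cite{BKMS} named the parameter and showed that $\cms(K_n)=\lfloor\frac{n-2}{2}\rfloor$ for $n\geq4$.

If $G$ has $m$ edges and maximum degree $k$, then $\cms(G)\leq m/k$. By Vizing's theorem, $G$ decomposes into $k+1$ matchings, so one may hope that $\cms(G)$ is close to $m/(k+1)$. Horsley and Mammoliti~\cite{HM} obtained about half of this,
\begin{equation}\label{eq:HM}
\cms(G)\geq\lfloor m/(2k+2)\rfloor-1,
\end{equation}
following a similar non-cyclic bound of Chiba and Nakano~\cite{CN}. Write $\cms(n,k)$ for the least value of $\cms(G)$ among $k$-regular graphs of order $n$, and $\cms_1(n,k)$ for the least value among those that are class 1, that is, $k$-edge-colourable. For fixed $k\geq3$ and large $n$, it is shown in~\cite{HM} that
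\[
\tfrac{31k}{98(k+1)}n-o(n)\leq\cms(n,k)\leq\tfrac{kn}{2(k+1)}
\qquad\text{and}\qquad
\tfrac{31}{98}n-o(n)\leq\cms_1(n,k)\leq\tfrac{n-1}{2},
\]
with somewhat better lower bounds for small $k$. We know of no later published improvement. Horsley and Mammoliti asked whether each of the two upper bounds is correct up to $o(n)$.

Our main result is that the analogue of Vizing's theorem holds with a polylogarithmic term in place of the $1$.

\begin{thm}\label{thm:reg}
There is a constant $C$ such that, for all $n>k\geq3$ with $nk$ even,
\[\cms(n,k)\geq\frac{kn}{2\bigl(k+(\ln k)^C\bigr)}.\]
\end{thm}

The exact analogue is false, and so is its class 1 version.

\begin{thm}\label{thm:upper}
There are constants $c>0$ and $k_0$ such that the following hold whenever $n$ is even and sufficiently large in terms of $k$.
\begin{itemize}
\item[(i)] If $k\geq3$, then $\cms_1(n,k)\leq\frac{kn}{2(k+c)}$.
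\item[(ii)] If $k\geq k_0$, then $\cms(n,k)\leq\cms_1(n,k)\leq\frac{kn}{2(k+1+c)}$.
\end{itemize}
\end{thm}

So both parts of the question have negative answers, and for large even $n$ both parameters equal $\frac n2(1-k^{-1+o(1)})$, where the $o(1)$ tends to $0$ as $k$ grows. Theorem~\ref{thm:reg} also removes the factor $2$ from \eqref{eq:HM} for all large graphs.

\begin{thm}\label{thm:gen}
There is a constant $C$ such that every graph $G$ with maximum degree $k\geq3$ and $m\geq k^3$ edges satisfies
\[\frac{m}{k+(\ln k)^C}\leq\cms(G)\leq\frac mk.\]
\end{thm}

To prove Theorem~\ref{thm:reg} we view each edge as a job that occupies both its ends for one unit of time, and we keep almost all vertices busy at every instant. We divide the vertices at random into about $k/(\log k)^{O(1)}$ blocks and let the blocks meet according to Walecki's construction. This needs exactly regular subgraphs between the blocks, which independent choices do not provide: in $K_{k,k}$ they create imbalances of order $\sqrt k$. We therefore stratify the choice along a \emph{thin} partition of the vertices, which every regular graph turns out to have. Unused edges are then pushed into smaller and smaller vertex sets, in the spirit of iterative absorption~\cite{BKLO}. Regularising randomly chosen parts of a graph also plays a role in~\cite{CJMM,FJ}, where expansion is available.

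Section~\ref{sec:prelim} collects notation and a form of the local lemma, and Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. In Sections~\ref{sec:factor} and~\ref{sec:pass} we build regular subgraphs and schedules from a thin partition. Such partitions are found in Section~\ref{sec:thin}, and Section~\ref{sec:main} proves Theorems~\ref{thm:reg} and~\ref{thm:gen}.

\section{Preliminaries}\label{sec:prelim}

Outside Section~\ref{sec:upper}, we take $k$ to be sufficiently large and put
\[L=\lceil\log_2k\rceil,\qquad \Lambda=L^{20},\qquad D=L^{150}.\]
All implied constants are absolute. We write $\deg_S(v)$ for the number of neighbours of $v$ in $S$.

A \emph{padded graph} is a simple graph together with at most $D^2$ \emph{semi-edges} at each vertex. A semi-edge has one end and contributes $1$ to its degree. To \emph{pad} a graph is to add semi-edges so as to make it regular. The letter $r$ always denotes a degree with $D^4\leq r\leq2k$.

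Let $H$ be a graph or padded graph on $V$, and let $\K$ be a partition of $V$, whose parts we call \emph{groups}. For $S,T\subseteq V$ define
\begin{align*}
b_H(S,T)&=|S|+|T|+|\{(u,v)\in V^2:uv\in E(H),\ 1_S(u)\neq1_T(v)\}|,\\
\dev(S)&=\sum_{K\in\K}\min\{|K\cap S|,|K\setminus S|\}.
\end{align*}
When $H$ is $r$-regular, $\K$ is \emph{thin} for $H$ if each group has between $r/L$ and $k$ vertices and $\dev(S)\leq\Lambda\, b_H(S,T)/r$ for all $S$ and $T$.

Let $\phi(y)\in[0,1]$ be twice the distance from $y$ to the nearest integer. Given $x,x':V\to[0,1)$, an \emph{$(x,x')$-schedule of length $T$} for a graph on $V$ assigns an open interval of length $1$ to each edge, so that the intervals at each vertex $v$ are disjoint and lie in the \emph{window} $[\phi(x(v)),\,T+\phi(x'(v))]$. At the times in its window that these intervals miss, $v$ is \emph{idle}. The \emph{cost} is the largest number of vertices idle at one time. An $(x,x')$-schedule can be followed by an $(x',x'')$-schedule, and then the lengths add.

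\begin{lem}\label{lem:order}
If a graph $G$ of order $n$ has an $(x,x)$-schedule of cost $z$, then $\cms(G)\geq(n-z)/2$.
\end{lem}
\begin{proof}
Reduce time modulo the length, and order the edges cyclically by starting time. When an edge $e$ starts, at least $(n-z)/2$ edges are in progress. These, together with any edges tied with $e$ and placed before it, immediately precede $e$, and none of them is adjacent to $e$.
\end{proof}

We use the usual Chernoff and McDiarmid inequalities. In particular, a sum $Z$ of independent $[0,1]$-valued variables satisfies
\begin{equation}\label{eq:chernoff}
\PP(Z>2\E Z+y)\leq e^{-y}\qquad\text{and}\qquad\PP(Z<\tfrac12\E Z-y)\leq e^{-y}.
\end{equation}
Since $n$ is unbounded, we replace union bounds by the local lemma over connected sets, as in~\cite{BL,FM}. Let $\LL$ be a graph with maximum degree at most $e^{L^3}$. Take a collection of independent random variables and attach some of them to each vertex, so that distinct nonadjacent vertices share none.

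\begin{lem}\label{lem:LLL}
For each nonempty connected $J\subseteq V(\LL)$, let $E_J$ be an event determined by the variables attached to $J$, with $\PP(E_J)\leq e^{-L^4|J|}$. With positive probability, no $E_J$ occurs.
\end{lem}
\begin{proof}
A vertex lies in at most $e^{2L^3j}$ connected sets of size $j$. Put $\xi_J=e^{-4L^3|J|}$. The product of $1-\xi_{J'}$ over all $J'$ that meet or are adjacent to $J$ is at least $e^{-|J|}$, so the general local lemma~\cite{AS} applies.
\end{proof}

Place at most $k^3$ \emph{items} at each vertex of $\LL$, and call a set of items connected if its set of locations is connected. A family of conditions is \emph{likely} if it is indexed by distinct nonempty connected sets $I$ of items, and the condition for $I$ is determined by the variables attached to its locations and fails with probability at most $e^{-L^6|I|}$. A property is \emph{safe} if it follows from at most $k^2$ likely families. In that case let $E_J$ be the event that some condition whose set of locations is exactly $J$ fails. Then
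\begin{equation}\label{eq:safe}
\PP(E_J)\leq k^2\bigl((1+e^{-L^6})^{k^3}-1\bigr)^{|J|}\leq e^{-L^5|J|},
\end{equation}
so a safe property holds with positive probability. Most of our conditions are inequalities whose terms are additive over the components of $I$. Once they hold for connected sets, they hold for all sets.

\section{Upper bounds from expanders}\label{sec:upper}

Let $G$ be $k$-regular of order $n$, let $s=\cms(G)$, and define $\gamma\geq0$ by $s=\frac{kn}{2(k+\gamma)}$. Let $\lambda$ be the second largest absolute value of an eigenvalue of $G$.

In an optimal ordering, let the $i$th edge start at all the times in $i/s+(k+\gamma)\Z$. List the starting times at a vertex $v$ in increasing order as $t_v(j)$, $j\in\Z$, with $t_v(0)$ the first nonnegative one, and put $\theta_v(j)=t_v(j)-j$. Then $\theta_v$ is nondecreasing, $\theta_v(j+k)=\theta_v(j)+\gamma$ and $0\leq\theta_v(0)\leq1+\gamma$. In any interval $[a,a+1)$ exactly $s$ edges start, at equally spaced times, and they cover all but at most $\gamma n/k$ vertices.

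\begin{lem}\label{lem:up1}
If $k\geq3$, $\lambda\leq0.95k$ and $n$ is large, then $\gamma\geq1/300$.
\end{lem}
\begin{proof}
Suppose that $\gamma<1/300$. The set $S=\{v:\theta_v(0)<1/2\}$ has $s$ or $s+1$ vertices, so at least $(k-\lambda)|S|(n-|S|)/n\geq0.012kn$ edges leave it. For each edge $uv$ we have $t_u(i)=t_v(j)$ for some $0\leq i,j<k$, and hence $\theta_u(0)$ and $\theta_v(0)$ are within $\gamma$ modulo $1$. So an edge leaving $S$ has an end $v$ with $\theta_v(0)\in[0,\gamma]\cup[\frac12-\gamma,\frac12)\cup[1,\infty)$. There are at most $3\gamma n+4<0.012n$ such vertices, a contradiction.
\end{proof}

The idea of the next proof is that, in a good expander, almost every two of the functions $\theta_v$ must overtake each other modulo $1$.

\begin{lem}\label{lem:up2}
There is a constant $c>0$ such that, if $k\geq1/c$ and $\lambda\leq ck$, then $\gamma\geq1+c$.
\end{lem}
\begin{proof}
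Otherwise there is a sequence of graphs with $k\to\infty$, $\lambda/k\to0$ and $\gamma\to\gamma_0\leq1$. Put $f_v(t)=\theta_v(\lfloor kt\rfloor)$. By Helly's selection theorem these functions lie in a compact metrisable space of nondecreasing right-continuous functions, in which convergence means convergence at points of continuity. Choose $u\in V(G)$ and $j\in\{0,\dots,k-1\}$ uniformly, and let $uv$ be the edge starting at $t_u(j)=t_v(j')$. Then $(v,j')$ is also uniform and $j'=j+O(1)$.

Along a subsequence, $(f_u,f_v,j/k)$ converges in law to some $(f,\tilde f,\tau)$. By the expander mixing lemma~\cite{AS}, $f$ and $\tilde f$ are independent and identically distributed, and $f(t+1)=f(t)+\gamma_0$. The variable $\tau$ is uniform on $[0,1]$ and is independent of each of $f$ and $\tilde f$ separately. So almost surely both functions are differentiable at $\tau$, and therefore $f(\tau)\equiv\tilde f(\tau)\pmod1$. The edges starting in $[kt,kt+1)$ show that $f(t)$ is uniform modulo $1$ whenever $f$ is almost surely continuous at $t$. This excludes only countably many $t$, so by right-continuity $f(t)$ is uniform modulo $1$ for every $t$.

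The function $h=f-\tilde f$ has period $1$, and each $h(t)$ is uniform modulo $1$. If $h'(\tau)=0$ then, for every $\varepsilon>0$ and all large $N$, one of the $N$ values $h(i/N)$ is within $\varepsilon/N$ of an integer. For each $N$ this has probability at most $2\varepsilon$. Hence almost surely $h'(\tau)\neq0$, and so $\lfloor h\rfloor$ takes different values on two intervals.

For $\eta=1/N$ let
\[X(t)=\lfloor f(t+\eta)-\tilde f(t)\rfloor-\lfloor h(t)\rfloor,\qquad
Y(t)=\max\{0,\lfloor h(t+\eta)\rfloor-\lfloor h(t)\rfloor\}.\]
Then $X\geq Y$. Uniformity gives $\E X(t)=\E[f(t+\eta)-f(t)]$, so $N\int_0^1\E X=\gamma_0$. Once $N$ is large, $\lfloor h\rfloor$ is periodic and nonconstant on every progression $t+\eta\Z$, so $N\int_0^1Y\geq1$. By Fatou's lemma,
\[\gamma_0\geq1+\int_0^1\liminf_{N\to\infty}N\,\PP\bigl(X(t)>Y(t)\bigr)\,dt.\]

It remains to show that this integral is positive. As $h'(\tau)\neq0$, we have $\PP(f'(t)>0)>0$ for a set of $t$ of positive measure. For such a $t$, choose $a,\eta_0>0$ so that the event
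\[a\eta\leq f(t+\eta)-f(t)\leq1.1a\eta\quad\text{for all }0<\eta<\eta_0\]
has positive probability. Let $p\leq1$ be the density of $f(t)$ modulo $1$ restricted to this event. If both $f$ and $\tilde f$ satisfy the event and $\tilde f(t)-f(t)\in(0.2a\eta,0.9a\eta)$ modulo $1$, then $X(t)\geq1$ and $Y(t)=0$. Since translation is continuous in $L^2$, this has probability $(0.7a\int p^2+o(1))\eta$. So $\gamma_0>1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For fixed $k\geq3$ and even $n\to\infty$, with probability tending to $1$ a random $k$-regular graph is class 1~\cite{RW} and has $\lambda\leq2\sqrt{k-1}+0.01$~\cite{Fri}. Apply Lemmas~\ref{lem:up1} and~\ref{lem:up2}.
\end{proof}

\section{Regular subgraphs from a given partition}\label{sec:factor}

Our aim in this section is Proposition~\ref{prop:factor}, which finds a subgraph along a path of random blocks that is exactly regular except in the two end blocks.

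Fix a linear order on $V$, and index the vertices of each group of a partition $\K$ by $0,1,2,\dots$ in this order. A \emph{$\K$-labelling} is a random map $x:V\to[0,1)$ whose $L$ binary digits are generated in turn. At step $j$, two vertices of a group are \emph{partners} if their indices have the same quotient on division by $2^j$ and their first $j-1$ digits agree. By induction, a vertex has at most one partner. Each pair of partners receives opposite $j$th digits according to a fair coin, and every other vertex has its own coin. This is a randomised van der Corput sequence; compare~\cite{Owe}.

The $2^j$ vertices with a given quotient, if all present, have one label in each dyadic interval of length $2^{-j}$. A set of consecutive vertices of a group is a disjoint union of at most $2L$ such sets. Hence, for any such set $S$ and any interval $I\subseteq[0,1)$,
\begin{equation}\label{eq:disc}
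\bigl||\{v\in S:x(v)\in I\}|-|I||S|\bigr|\leq4L.
\end{equation}

For the rest of the section, $H$ is an $r$-regular padded graph on $V$, the partitions $\K$ and $\K'$ are thin for $H$, and $x$ and $x'$ are independent $\K$- and $\K'$-labellings. The vertices in some fixed initial segment of $V$, possibly empty, are \emph{switched}. They use their $x'$-labels and the others use their $x$-labels. We give each semi-edge a new second end, a \emph{leaf}, with an independent uniform label. The labels of one group form one random variable, as do the random choices made for one edge or semi-edge. For $\LL$ we take the $100$th power of any graph of maximum degree at most $k^2$ that contains $H$ and a clique on each group, and we attach to each vertex the variables within distance $40$ in that graph.

Let $q$ be the power of $2$ for which $g=r/q$ lies in $[D,2D)$. The \emph{block} of a label $y$ is $\lfloor qy\rfloor$. A \emph{track} is a sequence
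\[(a_1,\dots,a_h)=(t,\ t+1,\ t-1,\ t+2,\ t-2,\ \dots,\ t+h/2),\]
where $h\in\{q,q/2\}$ and the terms are reduced into $\{0,\dots,h-1\}$. When $h=q/2$ we also allow $h$ to be added to all the terms. Fix a track.

Let $\Omega$ consist of the pairs $(v,i)$, where $v$ is a vertex or leaf and $1\leq i\leq h$ is the \emph{level}, and put $\Omega^\circ=V\times\{2,\dots,h-1\}$. Define a graph $\Gamma$ on $\Omega$ by joining $(u,i)$ to $(v,i+1)$ whenever $uv$ is an edge or semi-edge, unless this pair is \emph{degenerate}. This means that $u$ and $v$ use the same labelling, lie in one of its groups, and have indices with the same quotient on division by $2^j$, where $j$ is the first digit at which labels in blocks $a_i$ and $a_{i+1}$ differ. Here $2^j\leq q$ and $2^j\leq2q/|a_i-a_{i+1}|\leq2q/\min\{i,h-i\}$. So each element of $\Omega$ is in at most $2q$ degenerate pairs, and each $u\in V$ is involved in at most $8qL$ of them. Degrees in this section refer to $\Gamma$.

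Let $X$ be the set of $(v,i)\in\Omega$ such that the label of $v$ has block $a_i$. Put $X^\circ=X\cap\Omega^\circ$ and $N=\Gamma[X]$, and regard $N$ as a subgraph of $H$. For $0\leq j\leq\log_2q$, let $y_j(v,i)$ be the probability that a uniform label with the same first $j$ digits as that of $v$ has block $a_i$. Thus $y_0=1/q$, and the last $y_j$ is the indicator of $X$. Call $\omega\in\Omega$ \emph{light} if $\sum_{\omega'\sim\omega}y_j(\omega')\leq3g$ for all $j$.

\begin{lem}\label{lem:conc}
Let either $Z_j=\sum_\omega c(\omega)y_j(\omega)$ with $c:\Omega\to[0,1]$, or $Z_j=\frac1{3g}\sum_{\omega\omega'\in E'}y_j(\omega)y_j(\omega')$ with $E'\subseteq E(\Gamma)$. Let $\mu\geq Z_0$ and $0<\varepsilon\leq1$. The probability that $|Z_j-Z_0|>\varepsilon\mu$ for some $j$, and in the second case also that all ends of $E'$ are light, is at most $2L\exp(-\varepsilon^2\mu/L^3)$.
\end{lem}
\begin{proof}
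Condition on the first $j-1$ digits of all labels. As $\Gamma$ has no degenerate pairs, no nonzero term of $Z_{j-1}$ involves two vertices that are partners at step $j$. So $Z_j$ has conditional mean $Z_{j-1}$. Let $z_v$ be the sum of the terms of $Z_{j-1}$ involving $v$. Unless the deviation has already occurred or lightness has already failed, $z_v\leq1$ and $\sum z_v\leq4\mu$. The coin of partners $u,v$ changes $Z_j$ by at most $4(z_u+z_v)$, and similarly for a single vertex. The squares of these bounds sum to at most $128\mu$. Apply McDiarmid's inequality with deviation $\varepsilon\mu/L$ and sum over $j$.
\end{proof}

For $A\subseteq\Omega^\circ$, let $A_i=\{v:(v,i)\in A\}$, let $\partial_\Gamma A$ be the set of edges of $\Gamma$ leaving $A$, and put $\|A\|=|\partial_\Gamma A|/(qr)$. Call $A$ \emph{aligned} if every $A_i$ is a union of groups of $\K$. The \emph{rounding} $A^*$ is the aligned set for which $A^*_i$ consists of the groups having a strict majority in $A_i$.

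\begin{lem}\label{lem:model}
Let $A\subseteq\Omega^\circ$.
\begin{itemize}
\item[(i)] We have $\sum_i|A_i\triangle A_{i+2}|\leq4q\|A\|$ and $|A|\leq4q^2\|A\|$, and at most $32Lq^2\|A\|$ degenerate pairs meet $A$.
\item[(ii)] We have $|A\triangle A^*|\leq2\Lambda q\|A\|$ and $\|A^*\|\leq5\Lambda\|A\|$. The same holds for rounding with $\K'$.
\end{itemize}
\end{lem}
\begin{proof}
If $u\in A_i\triangle A_{i+2}$, each of the at least $r/2$ common neighbours of $(u,i)$ and $(u,i+2)$ gives an edge of $\partial_\Gamma A$. No edge arises more than twice, which proves the first bound. Since $A_1=A_h=\emptyset$ and $h$ is even, it follows that $|\bigcup A_i|\leq4q\|A\|$, and this gives the rest of (i).

As $|\partial_\Gamma A|=gq^2\|A\|$, part (i) shows that $\sum_ib_H(A_i,A_{i+1})\leq2|\partial_\Gamma A|$. Thinness now bounds $|A\triangle A^*|=\sum\dev(A_i)$, and $\|A^*\|\leq\|A\|+2|A\triangle A^*|/q$.
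\end{proof}

Fix $\alpha\in[\frac16,1]$ and a subgraph $F$ of $H$ with maximum degree at most $L^{10}$. Each edge and semi-edge is \emph{available} with probability $\alpha$. An available one outside $F$ is \emph{optional} with probability $1/L$, and all other available ones are \emph{compulsory}. These choices are independent for different edges and independent of the labels. Put
\[\bar w=\alpha\bigl(1-\tfrac1{2L}\bigr)\qquad\text{and}\qquad d=\lfloor2g\bar w\rfloor.\]

\begin{prop}\label{prop:factor}
There are five likely families of conditions which together imply the following. Some set of available edges of $N$, containing all the compulsory ones, has degree exactly $d$ at each vertex of $X^\circ$ and at most $d$ elsewhere.
\end{prop}
\begin{proof}
There are too many cuts in $N$ to treat one at a time, so we approximate each by a set determined by a small sample, as in the container method of Sapozhenko~\cite{Sap}.

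Put $\delta=L^{-22}$ and $\rho=D^{-1/2}$. Let $\chi(v,i)=(-1)^i$, and extend $\chi$ additively to sets. For $U\subseteq X^\circ$, let $\partial U$ be the set of edges of $N$ leaving $U$. Split it into $\partial^+U$ and $\partial^-U$ according to the sign of the end in $U$, and split $\partial_\Gamma A$ likewise. Define
\[\imb(U)=|\partial^+U|-|\partial^-U|-2g\chi(U)=\sum_{\omega\in U}\chi(\omega)(\deg_X(\omega)-2g).\]
Give compulsory, optional and unavailable edges the weights $w=1,\frac12,0$ respectively. For an aligned set $B$, let $\err_B(\omega)$ be the number of edges of $\partial_\Gamma B$ from $\omega$ to $X$, minus $1/q$ times the number of edges of $\partial_\Gamma B$ at $\omega$. For $R\subseteq\Omega^\circ$ let
\begin{equation}\label{eq:decode}
A(B,R)=\bigl\{\omega\in\Omega^\circ:\ \deg_B(\omega)/q+(\deg_{R\setminus B}(\omega)-\deg_{R\cap B}(\omega))/\rho\geq g\bigr\}.
\end{equation}
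Call $R$ \emph{sparse} if $\deg_R(\omega)\leq10\rho g$ for all $\omega\in\Omega$. We impose the following for all aligned $B$ and all $R,Y\subseteq\Omega^\circ$.
\begin{itemize}
\item[(C1)] Every $\omega\in\Omega$ is light, and $|\deg_X(\omega)-2g|\leq\delta g$ if $\omega\in\Omega^\circ$. If $\omega$ has level $1$ or $h$, then it has at most $d$ available edges to $X$.
\item[(C2)] With $\mu=\|B\|$, we have $|\imb(B\cap X)|\leq\delta g\mu$ and $|\partial(B\cap X)|\leq2g\mu$, and $\partial(B\cap X)$ has at most $\delta g\mu$ edges of $F$.
\item[(C3)] With $\mu=\|B\|+|R|/\rho$, if $R$ is sparse then $|\sum_{\omega\in R}\err_B(\omega)|\leq\delta\rho g\mu$.
\item[(C4)] With $\mu=\|B\|+|R|/\rho$ and $A=A(B,R)$, we have $|\partial(A\cap X)|\geq g\|A\|-\delta g\mu$ and $|(A\triangle A^*)\cap X|\leq2\Lambda\|A\|+\delta\mu$.
\item[(C5)] With $\mu=\|B\|+|Y|$ and $U=(B\triangle Y)\cap X$, each of $w(\partial^+U)$, $w(\partial^-U)$ and the number of optional edges in $\partial U$ is within $\delta g\mu$ of its expectation given the labels.
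\end{itemize}

\emph{The conditions are likely.} For (C1), use Lemma~\ref{lem:conc} and Chernoff's inequality for each $\omega$. An aligned set $B$ is determined by its \emph{jumps}, the pairs $(K,i)$ with $K\subseteq B_i\triangle B_{i+2}$. By Lemma~\ref{lem:model}(i) there are at most $4L\|B\|/g\leq\rho\|B\|$ of them. The items for (C2)--(C5) are the jumps, each located at the first vertex of its group, and the elements of $R$ or $Y$. All the quantities involved are additive over components, so we need only treat connected sets of items. We may deem a condition satisfied when a nearby instance of (C1) fails, since (C1) is imposed everywhere.

Each of (C2)--(C4) has at most $\rho\mu$ items. We show that it follows from $O(1)$ applications of Lemma~\ref{lem:conc} with $Z_0=O(\Lambda\mu)$ and deviation $\Omega(\delta\mu)$. This suffices because $\delta^2/(\Lambda L^3\rho)=L^8$.

In (C3), let $c(\omega')$ be the number of edges of $\partial_\Gamma B$ from $\omega'$ to $R$, divided by $10\rho g$. In (C4), if $\omega\in A\triangle B$ lies on $e$ edges of $\partial_\Gamma B$, then $e/q+\deg_R(\omega)/\rho\geq0.9g$. Summing gives $|A\triangle B|\leq3q\mu$, so $\|A\|\leq7\mu$. The two quantities in (C4) have means $g\|A\|$ and, by Lemma~\ref{lem:model}(ii), at most $2\Lambda\|A\|$.

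In (C2), $|\partial^\pm(B\cap X)|$ has mean $|\partial_\Gamma^\pm B|/q^2$, and these two means sum to $g\mu$. By Lemma~\ref{lem:model}(i), the number of edges of $F$ has mean at most $8L^{10}\mu$, and
\[|\partial^+_\Gamma B|-|\partial^-_\Gamma B|=2r\chi(B)+O(Lq^2\mu).\]
So it remains to ensure that $|\chi(B\cap X)-\chi(B)/q|\leq\delta\mu/4$. A maximal run $i,i+2,\dots$ of levels at which $B$ contains a given group corresponds to at most two intervals of labels, and there are no more runs than jumps. By \eqref{eq:disc}, the unswitched vertices therefore contribute an error $O(L^2\mu/g)$. For the switched vertices, replace $B$ by its $\K'$-rounding $B'$, for which the same argument gives an error $O(L^2\Lambda\mu/g)$. Then apply Lemma~\ref{lem:conc} to the switched elements of each sign in $B\setminus B'$ and in $B'\setminus B$, where $Z_0\leq2\Lambda\mu$.

Finally, (C5) has at most $\mu$ items. By (C1) and (C2) we need only impose it when $|\partial U|\leq3g\mu$, and then it fails with probability at most $6\exp(-\Omega(\delta^2g\mu))$.

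From now on assume (C1)--(C5).

\emph{For each aligned $B$, at most $80\delta\|B\|$ vertices $\omega\in X^\circ$ have $|\err_B(\omega)|>g/10$.} Let $W$ consist of those for which the error has a given sign. Sample $W$ at rate $\rho$, and then delete every sampled vertex adjacent to an element of $\Omega$ with more than $10\rho g$ sampled neighbours. By (C1), a sampled vertex is deleted with probability at most $2re^{-\rho g}$. So there is a sparse $R\subseteq W$ with $|R|\geq\rho|W|/2$. By (C3), $|R|/10\leq\delta(\rho\|B\|+|R|)$, whence $|W|\leq40\delta\|B\|$.

\emph{Every cut is close to an aligned one.} Let $U\subseteq X^\circ$. Choose an aligned $B$ to minimise $\kappa=\|B\|+|Y|$, where $Y=U\triangle(B\cap X)$. We claim that
\begin{equation}\label{eq:kappa}
g\kappa=O(\Lambda|\partial U|).
\end{equation}
Sample $R$ from $Y$ at rate $\rho$. The second term in \eqref{eq:decode} has mean $\deg_{Y\setminus B}(\omega)-\deg_{Y\cap B}(\omega)$, and is further than $g/5$ from it with probability $e^{-\Omega(\rho g)}$. Within $X$, this can happen only at the at most $3g|Y|$ neighbours of $Y$. By Markov's inequality, we can fix $R$ with $|R|\leq3\rho|Y|$ so that it happens at no more than $\delta\kappa$ vertices of $X$. By the previous paragraph and (C1), the first term in \eqref{eq:decode} is within $g/5$ of $\deg_{B\cap X}(\omega)$ for all but $80\delta\kappa$ vertices of $X^\circ$.

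So the sum in \eqref{eq:decode} is within $0.4g$ of $\deg_U(\omega)$ for all but $81\delta\kappa$ vertices $\omega\in X^\circ$. Put $A=A(B,R)$. Every unexceptional vertex of $U\triangle(A\cap X)$ lies on at least $g/2$ edges of $\partial U$, so
\[z:=|U\triangle(A\cap X)|\leq4|\partial U|/g+81\delta\kappa.\]
In (C4) we have $\mu\leq3\kappa$. Its first part gives $g\|A\|\leq|\partial U|+3gz+3\delta g\kappa$. Its second part, Lemma~\ref{lem:model}(ii) and the minimality of $\kappa$ give
\[\kappa\leq\|A^*\|+|U\triangle(A^*\cap X)|\leq7\Lambda\|A\|+z+3\delta\kappa=O(\Lambda)\bigl(|\partial U|/g+\delta\kappa\bigr).\]
Since $\Lambda\delta=L^{-2}$, this proves \eqref{eq:kappa}.

\emph{Choosing the edges.} By (C1) and (C2), both $\imb(U)$ and the number of edges of $F$ in $\partial U$ are $O(\delta g\kappa)$. Also $|\partial U|\leq3g\kappa$, so $\chi(U)=O(\kappa)$. Write $w(\omega)$ for the weighted degree in $N$. By (C5) and \eqref{eq:kappa},
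\[\sum_{\omega\in U}\chi(\omega)(w(\omega)-d)=w(\partial^+U)-w(\partial^-U)-d\chi(U)=\bar w\imb(U)+O(\delta g\kappa)=O(|\partial U|/L^2).\]
Similarly $\partial U$ has at least $(\alpha/L-O(L^{-2}))|\partial U|$ optional edges. So the displayed sum is, in absolute value, at most half the number of these edges.

Direct the edges from even levels to odd levels, and merge $X\setminus X^\circ$ into one unconstrained vertex. By the max-flow min-cut theorem, we can change the weight of each optional edge by at most $\frac12$ so that every vertex of $X^\circ$ has weighted degree $d$. As $N$ is bipartite, the new weights can be taken in $\{0,1\}$. The other degrees are at most $d$ by (C1).
\end{proof}

\section{Scheduling with a given partition}\label{sec:pass}

We keep the notation of Section~\ref{sec:factor}. A \emph{pass} in $H$ from $x$ to $x'$ at rate $\alpha$ is a padded subgraph with all degrees in $[qd-30D,qd]$, together with an $(x,x')$-schedule for its edges of length $(q+20)d$ and cost $O(D^3|V|/r)$. Semi-edges are not scheduled. Note that $q$ and $d$ depend only on $k$, $r$ and $\alpha$.

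\begin{lem}\label{lem:trans}
The existence of a pass from $x$ to $x'$ at rate $\frac16$ is safe.
\end{lem}
\begin{proof}
Cut $V$ into $q-1$ consecutive intervals of nearly equal size, and write $t(v)\in\{1,\dots,q-1\}$ for the number of the interval containing $v$. At \emph{step} $t\in\{0,\dots,q-1\}$, we use the track of length $q$ that begins with $t$, and $v$ is switched if $t(v)\leq t$. Two distinct blocks are consecutive in this track exactly when their sum is $2t$ or $2t+1$ modulo $q$. This happens at one step in each half of $\{0,\dots,q-1\}$.

Let each edge and semi-edge choose a random half and a random $c\in\{0,1,2\}$. It is available at step $t$ if $t$ lies in its half and exactly $c$ of its ends are switched. It is then an available edge of $N$ at no more than one step. Apply Proposition~\ref{prop:factor} at each step with $F$ empty, and split the resulting bipartite graph into $d$ matchings by K\"onig's theorem. These are \emph{rounds} $td,\dots,td+d-1$. For each $v$, delete the edge at $v$ in round $t(v)d$.

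We add two likely families. First, for each vertex $v$ and block $a$, at most $3g$ neighbours $u$ of $v$ have $a+\lfloor qx'(u)\rfloor\in\{2t(u),2t(u)+1\}$ modulo $q$. This is likely by Lemma~\ref{lem:conc}, and it ensures that $v$ loses at most $6g+1$ edges. As $v$ is in an end block of the track at no more than four steps, its degree is as required. Second, at each step, $N$ contains at most $3D^2|K|/q$ semi-edges at each group $K$. This is likely by Chernoff's inequality. With \eqref{eq:disc}, it shows that each round covers all but $O(D^2|V|/q)$ vertices by edges.

For $0\leq i\leq qd$ and $t=\lfloor i/d\rfloor$, put
\[\sigma_i(v)=(1+20/q)i+\phi(x_t(v)-t/q),\]
where $x_t(v)=x'(v)$ if $t(v)\leq t$ and $x_t(v)=x(v)$ otherwise. The window of $v$ is $[\sigma_0(v),\sigma_{qd}(v)]$. Start each edge $uv$ of round $i$ at $\max\{\sigma_i(u),\sigma_i(v)\}$. Since $x_t(u)+x_t(v)-2t/q\in[0,3/q)$ modulo $1$, these two times differ by at most $6/q$. Also $\sigma_{i+1}(v)-\sigma_i(v)-1$ lies between $18/q$ and $22/q$, unless $i+1=t(v)d$, in which case $v$ misses round $i+1$. So we have a schedule.

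At a time $\tau$, consider the $O(1)$ values of $i$ with $|\tau-(1+20/q)i|\leq3$. For one of them, an idle vertex $v$ either has no edge in round $i$ or has $|\tau-\sigma_i(v)|\leq22/q$. By \eqref{eq:disc}, the latter holds for $O(|V|/q)$ vertices. So the cost is $O(D^2|V|/q)$.
\end{proof}

\begin{lem}\label{lem:sweep}
Let $F^*$ be a subgraph of $H$ each of whose edges joins two different groups of $\K$. It is safe that there is a pass from $x$ to $x$ at rate $\frac12$ whose removal at least halves the maximum degree of $F^*$.
\end{lem}
\begin{proof}
Repeat the last construction with no switching and no deletions, letting each edge choose only a half. Decide once for each edge whether it is optional when available. An edge of $F^*$ is never degenerate, so it is used unless it is optional or its ends lie in one block. Let $\Delta$ be the maximum degree of $F^*$.

If $\Delta>L^{10}$, take $F$ empty. Require that each vertex have at most $\Delta/4$ optional edges in $F^*$ and at most $\Delta/4$ neighbours in $F^*$ in each block. This is likely by Chernoff's inequality and Lemma~\ref{lem:conc}.

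If $\Delta\leq L^{10}$, take $F=F^*$. Only edges of $F$ inside blocks are missed. Insert each such edge inside block $t$ into a round of step $t$ in which neither end has an edge of $F$, and delete the edges of that round that meet it. This is possible because $d>2L^{10}$. Only the first two blocks of each track are affected, and the ends of an inserted edge satisfy $|\sigma_i(u)-\sigma_i(v)|\leq2/q$. So all the estimates remain valid, and all of $F^*$ is used.
\end{proof}

\begin{lem}\label{lem:split}
Take $\alpha=1$. There is a partition $V=V_0\cup V_1$ with $|V_i|\leq(\frac12+L/r)|V|$ such that $H$ has a padded subgraph on each $V_i$ with all degrees in $[qd/4-d,qd/4]$.
\end{lem}
\begin{proof}
Switch no vertex, and let $V_i$ consist of the vertices with first digit $i$. Each group is split as evenly as possible. For each half of the blocks, apply Proposition~\ref{prop:factor}, with $F$ empty, to the tracks of length $q/2$ with $0\leq t<q/4$. By Lemma~\ref{lem:LLL} all the conclusions can hold together. Each pair of blocks in that half is consecutive in one of these tracks, and each block is an end of one. Take the union of the subgraphs obtained.
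\end{proof}

\section{Finding a thin partition}\label{sec:thin}

In the next three lemmas, $H$ is a simple graph on $V$ with all degrees in $[(1-1/L)r,r]$. Identify a pair $(S,T)$ with a set $U$ of vertices of the bipartite double cover of $H$, so that $b_H(S,T)=|U|+e(U,U^c)$. A \emph{code} is a pair $I=(I_1,I_2)$ of sets of vertices of the double cover, regarded as a set of $|I|=|I_1|+|I_2|$ items. It represents the set $\{u:\deg_{I_1}(u)\geq L^2\}\triangle I_2$.

\begin{lem}\label{lem:code}
Every pair $(S,T)$ has a code with $|I|\leq L^3b_H(S,T)/r$.
\end{lem}
\begin{proof}
Sample $I_1$ from $U$ at rate $2L^2/r$, and let $I_2$ be the set of vertices that need correcting. At most $20e(U,U^c)/r$ vertices lie on $r/10$ or more edges of the cut. Any other vertex is in $I_2$ with probability $e^{-\Omega(L^2)}$, and only if it is in $U$ or adjacent to $U$. So $\E|I|$ satisfies the bound.
\end{proof}

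The partition below is built from small expanding clusters, together with random centres in the rest of the graph, where a random walk disperses quickly.

\begin{lem}\label{lem:thin}
There is a partition of $V$ into groups of size between $r/1000$ and $k$ such that $\dev(S)=O(L^9)\,b_H(S,T)/r$ for all $S$ and $T$.
\end{lem}
\begin{proof}
Let $M$ be the symmetric stochastic matrix with $M(u,v)=|N_H(u)\cap N_H(v)|/r^2$ for $u\neq v$. These entries are at most $1/r$, and the diagonal entries are at most $3/L$. We extend matrices and vectors additively to sets. Then
\[M(S,S^c)\leq\frac1r\sum_v\min\{\deg_S(v),\deg_{S^c}(v)\}\leq b_H(S,T)/r.\]

\emph{Clusters.} Take a maximal family of disjoint sets $C$, the \emph{clusters}, such that $r/1000\leq|C|\leq k^{20}$ and $M(S,C\setminus S)\geq L^{-2}\min\{|S|,|C\setminus S|\}$ for all $S\subseteq C$. Let $Y$ be the set of remaining vertices. Any $S\subseteq Y$ with $|S|\leq k^{20}$ can be split repeatedly, along cuts violating this inequality, into pieces smaller than $r/1000$. A vertex is on the smaller side at most $20L$ times, so
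\[M(S,S)\leq(1/1000+43/L)|S|\leq|S|/500.\]

Let $M_Y$ be the restriction of $M$ to $Y$. We show, by the method of Lov\'asz and Simonovits~\cite{LS}, that every entry of $M_Y^{9L}$ is at most $k^{-9}$. Suppose that $f\geq0$ has $f(Y)\leq1$ and $f(S)\leq a\sqrt{|S|}$ for all $S\subseteq Y$. Given $S$ of size $s\leq k^{20}/17$, let $S'$ carry the $16s$ largest values of $f$, or let $S'=Y$ if $|Y|<16s$. The numbers $M(u,S)$ lie in $[0,1]$, and they sum to at most $s/16$ over $S'$ and to at most $s$ over $Y$. Outside $S'$ we have $f\leq a/(4\sqrt s)$. By concavity of the square root,
\[(M_Yf)(S)\leq a\sqrt{s/16}+a\sqrt s/4=\tfrac a2\sqrt s.\]
For larger $S$ we have $(M_Yf)(S)\leq1\leq k^{-9}\sqrt{|S|}$. So each multiplication replaces $a$ by $\max\{a/2,k^{-9}\}$, and the claim follows on starting from a unit vector with $a=1$.

\emph{Targets.} Let $\sigma(z)$ be the sum of row $z$ of $M_Y^{9L}$, and put $W=\{z\in Y:\sigma(z)\geq\frac12\}$. The \emph{targets} are the clusters and the vertices of $W$. Run the walk $M$ from $v$ for at most $18L$ steps, stopping as soon as it is in a cluster, or at step $9L$ if it is then in $W$. Let $\nu(v,c)$ be the probability that it stops at the target $c$. By the definition of $W$, $\sum_c\nu(v,c)\geq\frac12$. For $z\in W$ we have $\nu(v,z)\leq k^{-9}$ and, by symmetry, $\nu(V,z)=\sigma(z)$.

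Put $\psi_c(S)=\min\{\nu(S,c),\nu(S^c,c)\}$. Summed over all starting vertices, the expected number of crossings between $S$ and $S^c$ is at most $36L\,M(S,S^c)$, and the mass stopping at any one vertex is at most $18L+1$. Hence
\begin{equation}\label{eq:psi}
\sum_c\psi_c(S)\leq36L\,M(S,S^c)+(18L+1)\sum_C\min\{|C\cap S|,|C\setminus S|\}=O(L^3)M(S,S^c).
\end{equation}

\emph{Centres.} Let $\LL$ be the $(1000L)$th power of the graph obtained from $H$ by adding a clique on each cluster. Its degrees are $e^{O(L^2)}$. For $z\in W$, let $\pi_z(y)=\max\{0,\min\{y,\sigma(z)-y\}\}$, so that $\psi_z(S)=\pi_z(\nu(S,z))$. Sample $W'$ from $W$ at rate $1/k$. By Chernoff's inequality and \eqref{eq:chernoff}, it is safe that $|k\nu(v,W')-\nu(v,W)|\leq\frac14$ for every $v$ and that, for every $R\subseteq V$,
\begin{equation}\label{eq:centres}
\sum_{z\in W'}\pi_z(k^4\nu(R,z))\leq\frac2k\sum_{z\in W}\pi_z(k^4\nu(R,z))+k|R|.
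\end{equation}
Fix such a $W'$. Given $S$, sample $R$ from $S$ at rate $k^{-4}$. Then $\hat y=k^4\nu(R,z)$ has mean $y=\nu(S,z)$ and variance at most $k^{-5}y$. It follows that $|\E\pi_z(\hat y)-\pi_z(y)|\leq k^{-2}y$. For $y\geq\frac18$ this holds because $\pi_z$ is $1$-Lipschitz. For $y<\frac18$ it holds because $\pi_z(y)=y$ and $0\leq\hat y-\pi_z(\hat y)\leq16(\hat y-y)^2$. Taking expectations in \eqref{eq:centres} gives
\begin{equation}\label{eq:psi2}
k\sum_{z\in W'}\psi_z(S)\leq2\sum_{z\in W}\psi_z(S)+2|S|/k.
\end{equation}

\emph{Groups.} Let each vertex $v$ independently choose a cluster $C$ or a vertex $z\in W'$, with probability proportional to $\nu(v,C)$ or $k\nu(v,z)$. The total of these weights lies in $[\frac14,\frac54]$. A cluster is chosen by all its own vertices. Each $z\in W'$ is chosen by at least $2k/5$ vertices in expectation, so it is likely to be chosen by at least $k/5$.

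Given $S$, call a target \emph{inside} if $\nu(S,c)>\nu(S^c,c)$. Let $Z_S$ count the vertices of $S$ that do not choose an inside target and the vertices of $S^c$ that do. By \eqref{eq:psi} and \eqref{eq:psi2}, $\E Z_S=O(L^3)b_H(S,T)/r$. By \eqref{eq:chernoff}, it is safe that $Z_S\leq2\E Z_S+L^6|I|$ whenever $I$ is a code of a pair $(S,T)$. Fix choices with these properties, and group the vertices by their choice. Then $\dev(S)\leq Z_S$, and Lemma~\ref{lem:code} gives the required bound. Finally subdivide any group larger than $k$, which does not increase $\dev(S)$.
\end{proof}

\begin{lem}\label{lem:halve}
The graph $H$ decomposes into spanning subgraphs $H_0$ and $H_1$, whose degrees at each vertex differ by at most $L^{11}$, such that $b_{H_i}(S,T)\geq b_H(S,T)/5$ for all $i$, $S$ and $T$.
\end{lem}
\begin{proof}
Using Euler tours, decompose $H$ into directed trails so that each vertex is an end at most twice. Divide each trail into segments of $z=\lfloor r/L^{10}\rfloor$ edges and a shorter remainder. If each segment gives weight $1/z$ to the head of each of its edges, a vertex receives at most $r/z$. So, by Hall's theorem, we can cut each segment at one of these heads, using no vertex more than $\lceil r/z\rceil$ times. The new trails have at most $2z$ edges, and each vertex is an end $O(L^{10})$ times.

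Give the edges of each trail alternately to $H_0$ and $H_1$, starting with a random one. The degree condition holds. The quantity $b_{H_i}(S,T)-|S|-|T|$ is a sum of independent variables in $[0,4z]$. By \eqref{eq:chernoff}, it is safe that $b_{H_i}(S,T)\geq b_H(S,T)/4-4zL^6|I|$ for every code $I$ of every pair $(S,T)$. Here $\LL$ is the $100$th power of $H$ with a clique added on each trail. Now apply Lemma~\ref{lem:code}.
\end{proof}

\begin{prop}\label{prop:res}
Let $H$ be an $r$-regular padded graph with $D^5/3\leq r\leq k$. After adding $O(L^2D)$ semi-edges at each vertex, we can decompose $H$ into $L^2$ regular padded graphs of a common degree $\Theta(r/L^4)$, called \emph{reservoirs}, and one further regular padded graph $H^-$. The degrees depend only on $k$ and $r$. There is a partition of $V(H)$ into groups of size between $r/1000$ and $k$ such that each of these graphs $H'$ satisfies
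\[\dev(S)\leq L^{19}b_{H'}(S,T)/r\quad\text{for all $S$ and $T$.}\]
\end{prop}
\begin{proof}
Take the partition from Lemma~\ref{lem:thin}. Choose $t$ with $L^4\leq2^t<2L^4$, and halve all the current graphs $t$ times by Lemma~\ref{lem:halve}, sharing out the semi-edges evenly. Each of the $2^t$ pieces has degrees $r/2^t+O(L^{11})$, and satisfies the inequality because $5^t=O(L^{9.3})$. Pad $L^2$ of the pieces to form the reservoirs, and pad the union of the others to form $H^-$.
\end{proof}

\section{Lower bounds for regular and general graphs}\label{sec:main}

Theorems~\ref{thm:reg} and~\ref{thm:gen} both follow from the next proposition.

\begin{prop}\label{prop:main}
Every $k$-regular graph $G$ of order $n$ has $\cms(G)\geq\frac n2-O(D^5n/k)$.
\end{prop}
\begin{proof}
\emph{A tree of parts.} We build a binary tree of sets $P\subseteq V(G)$, called \emph{parts}. A part $P$ of depth $j$ carries an $r_j$-regular padded graph $G_P$. The root is $V(G)$ and carries $G$. Apply Proposition~\ref{prop:res} to $G_P$ to get a partition $\K_P$, the reservoirs of $P$, and a graph $G_P^-$. If $r_j\leq D^5$, then $P$ is \emph{terminal}. Otherwise apply Lemma~\ref{lem:split} to $G_P^-$. This gives the children $P_0$ and $P_1$. Pad the two subgraphs to form $G_{P_0}$ and $G_{P_1}$, and pad the rest of $G_P^-$ to form a regular graph $R_P$.

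We always pad up to the upper bound on the degrees that our lemmas provide. So all degrees and lengths below are the same for parts of the same depth. We have
\begin{equation}\label{eq:rj}
r_{j+1}=\tfrac12r_j\bigl(1-\tfrac1{2L}+O(L^{-2})\bigr).
\end{equation}
Hence the depth is at most $L$, and $|P|/r_j=O(n/k)$ for each part $P$ of depth $j$. In the whole construction a vertex receives $O(L^3D)\leq D^2$ semi-edges, as is required of padded graphs.

Let $P$ be a nonterminal part of depth $j$, and put $\K_P^+=\K_{P_0}\cup\K_{P_1}$. A \emph{double reservoir} is the union of a reservoir of $P_0$ and one of $P_1$. Consider any regular padded graph on $P$ of degree at most $2r_j$. By Proposition~\ref{prop:res}, $\K_P$ is thin for it if it contains a reservoir of $P$, and $\K_P^+$ is thin for it if it contains a double reservoir. Using no reservoir twice, set aside two \emph{outer graphs}, each the union of a reservoir of $P$ and a double reservoir, and double reservoirs $A_i$, $B_i$, $C_i$ for $0\leq i\leq L$.

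\emph{Fixing a labelling for each part.} Take independent $\K_P$-labellings $y_P$ for all parts $P$. For nonterminal $P$, the map $y_P^+=y_{P_0}\cup y_{P_1}$ is a $\K_P^+$-labelling. Take further independent $\K_P^+$-labellings $x_{P,0},\dots,x_{P,L}$. We want the following passes from Lemma~\ref{lem:trans}:
\begin{itemize}
\item \emph{outer passes} from $y_P$ to $y_P^+$ and from $y_P^+$ to $y_P$, in the two outer graphs;
\item \emph{inner passes} from $y_P^+$ to $x_{P,i}$ in $A_i$, and from $x_{P,i}$ to $y_P^+$ in $C_i$.
\end{itemize}
For $\LL$ use the $100$th power of $G$ with a clique added on every group of every $\K_P$. Each of these passes has bad events $E_J$ satisfying \eqref{eq:safe}. For an inner pass, let $E'_J$ be the event that $\PP(E_J\mid y_P^+)>e^{-L^5|J|/2}$. It is determined by variables attached to $J$, and by Markov's inequality it has probability at most $e^{-L^5|J|/2}$. Each $J$ is relevant to $O(L^2)$ passes. So by Lemma~\ref{lem:LLL} we can fix all the $y_P$ so that all the outer passes exist and no $E_J'$ occurs.

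\emph{Using up the edges.} Working down the tree, each part $P$ of depth $j$ receives from its parent a regular padded graph $Q_P$ on $P$ of degree $O(r_j/L^4)$. For the root it is empty.

Let $P$ be nonterminal. Form a \emph{pool} from $Q_P$, $R_P$, the reservoirs of $P$ not set aside for any purpose, and whatever the outer passes left of the outer graphs, and pad it. For $i=0,\dots,L$ in turn, do the following. Add $B_i$ to the pool, and let $F^*$ consist of the edges of the pool between $P_0$ and $P_1$. The labelling $x_{P,i}$ has not yet been chosen. So by Lemmas~\ref{lem:LLL} and~\ref{lem:sweep}, we can choose it so that its two inner passes exist and the pool has a pass from $x_{P,i}$ to itself that at least halves the maximum degree of $F^*$. Remove this pass from the pool, add what is left of $A_i$ and $C_i$, and pad.

Double reservoirs have no edges between $P_0$ and $P_1$, so in the end the pool has none. Each iteration multiplies the degree of the pool by at most $1/L$ and adds $O(r_j/L^4)$. Hence the final pool is the union of suitable graphs $Q_{P_0}$ and $Q_{P_1}$. All passes of $P$ take place in graphs of degree between $\Omega(r_j/L^4)$ and $2r_j$, so each has cost $O(L^4D^3n/k)$.

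\emph{Assembling the schedule.} We give each part $P$ of depth $j$ a $(y_P,y_P)$-schedule of some length $T_j$. If $P$ is terminal, take the union of $Q_P$, $G_P^-$ and the reservoirs of $P$ not set aside, and let $\Delta$ be its degree. Colour its edges with $1,\dots,\Delta+1$ by Vizing's theorem, and give colour $c$ the interval $(c,c+1)$. This \emph{terminal schedule} has length $\Delta+2$ and cost at most $|P|=O(D^5n/k)$.

If $P$ is nonterminal, run its first outer pass, then its $L+1$ triples of passes, each leading from $y_P^+$ back to $y_P^+$, and then its second outer pass. The schedules of $P_0$ and $P_1$, run side by side, form a $(y_P^+,y_P^+)$-schedule. Insert it just after the first outer pass if $P$ is the root or a first child, and just before the second outer pass if $P$ is a second child. The schedule of the root contains every edge of $G$ exactly once.

The schedule of $P$ contains all edges of $G_P^-$, so $T_j\geq(1-O(L^{-2}))r_j$. On the other hand, a pass of length $T$ uses at least $T-O(D)$ edges and semi-edges at each vertex of its part, and a vertex is in $O(L^2)$ passes. Apart from later padding, these edges and semi-edges come from $G_P\cup Q_P$. So $T_j=(1+O(L^{-2}))r_j$. By \eqref{eq:rj}, $T_{j+1}\leq(\frac12-\frac1{5L})T_j$, while an outer pass has length $O(T_j/L^4)$.

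Thus the children of a first child run in the first half of its time, and the children of its sibling run in the second half. By induction, different sibling pairs of the same depth are allotted time intervals with disjoint interiors. The windows of a pass or terminal schedule extend at most one unit beyond its allotted interval, which is longer than one unit. So at any time only $O(1)$ passes or terminal schedules of each depth have idle vertices. The total cost is $O(L^5D^3n/k)+O(D^5n/k)$, and Lemma~\ref{lem:order} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:reg} and~\ref{thm:gen}]
By \eqref{eq:HM} and $\cms(G)\geq1$, we always have $\cms(G)\geq m/(6k+6)$. This handles bounded $k$ if $C$ is large. For large $k$, Theorem~\ref{thm:reg} follows from Proposition~\ref{prop:main}, as $D^5=L^{750}$.

Now let $G$ have large maximum degree $k$ and $m\geq k^3$ edges. While two vertices of degree at most $k/2$ are at distance at least $3$, identify them. This keeps the graph simple, preserves $m$ and $k$, and cannot increase $\cms(G)$. At the end at most $k^2+1$ such vertices remain, so the order is $n=O(m/k)$.

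Put $\sigma=kn-2m$. Erd\H{o}s and Kelly~\cite{EK} showed that $G$ is an induced subgraph of a $k$-regular graph $G'$ with $n+w$ vertices, where $w$ is the least integer such that $wk\geq\sigma$, $w^2-(k+1)w+\sigma\geq0$, $w\geq k-\deg_G(v)$ for all $v$, and $(n+w)k$ is even. In particular $w\leq n-2m/k+k+2$. A matching of $G'$ has at most $w$ edges outside $G$. Restricting an optimal ordering of $G'$ to $G$ therefore gives
\[\cms(G)\geq\cms(G')-w\geq\frac{n-w}2-O(D^5m/k^2)\geq\frac mk-O(D^5m/k^2),\]
where the last step uses $m\geq k^3$. Theorem~\ref{thm:gen} follows.
\end{proof}

\section{Conclusion}

Write $\cms(n,k)=\frac{kn}{2(k+\gamma)}$. For large $k$ and large even $n$, we have shown that $1+c\leq\gamma\leq(\ln k)^C$, and the same bounds hold for $\cms_1(n,k)$. We have not tried to optimise $C$. Our construction keeps a part of every depth running at once, so a bound independent of $k$ would need a further idea. Theorem~\ref{thm:upper}(ii) also leaves the first part of the question in~\cite{HM} open for small $k$.

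\begin{question}
Is there a constant $C$ such that every $k$-regular graph with $m$ edges has $\cms(G)\geq m/(k+C)$? Is $\cms(n,3)=\frac38n-o(n)$?
\end{question}

\end{document}
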